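# A Short Proof of Low-Bandwidth Evaluation for Weighted Sums of Reed-Solomon-Coded Symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distributed computations often require only a weighted sum of $\ell$ coded symbols. Let $\mathbb F$ have degree $t$ over a field $\mathbb B$ of size $q$. Kiah, Kim, Kruglik, Ling and Wang proved that, for a Reed-Solomon code of dimension $k$ over $\mathbb F$, such a sum can be evaluated from $t-s$ elements of $\mathbb B$ from each of $d$ other nodes, provided that $d\ge \ell q^s-\ell+k$.

We give a shorter proof, which uses no dual codes, traces or dual bases. Each node multiplies its symbol by a constant and discards $s$ of its $t$ coordinates. The sum is then given by one formula, which follows from Lagrange interpolation and the additivity of $x\mapsto x^q$.

We also derive their lower bound directly from the decoder, without first characterizing all linear schemes.

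## 1 Introduction

In distributed storage and computation, the cost of a task is often the amount of data that it moves. Suppose that each node holds one value of a polynomial of degree less than $k$. Any $k$ nodes determine all other values, but it is wasteful to download $k$ symbols in order to learn one. Guruswami and Wootters [GW17] showed that a lost symbol can be repaired more cheaply by asking many nodes for a little information each.

Kiah, Kim, Kruglik, Ling and Wang [KKKLW24] extended this saving to a weighted sum of $\ell$ unavailable symbols. Their proof follows the trace repair framework. It constructs $t$ dual codewords, converts each into an equation for a trace of the sum, and reassembles the sum with a trace-dual basis. In this paper, we show that these steps can be replaced by one identity.

### 1.1 Motivating Example and Some Comparisons

Let $\mathbb F=\mathrm{GF}(16)$, and let $f\in\mathbb F[x]$ have degree less than $12$. There are $14$ nodes, holding $f(\alpha)$ for $\alpha\notin\{0,1\}$, and we want $S=f(0)+f(1)$. Downloading twelve symbols costs $48$ bits.

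Put $p_\alpha=\alpha^2+\alpha$ and $y_\alpha=f(\alpha)/p_\alpha$. The values of a polynomial of degree less than $15$ sum to zero over $\mathbb F$. Applying this to $f$ and to $(x^2+x)f$ gives
$$\sum_{\alpha\ne0,1} p_\alpha y_\alpha=S,\qquad \sum_{\alpha\ne0,1} p_\alpha^2y_\alpha=0 .$$
Square the first equation and add the second:
$$S^2=\sum_{\alpha\ne0,1} p_\alpha^2\,(y_\alpha^2+y_\alpha).$$
The right side does not change when any $y_\alpha$ is replaced by $y_\alpha+1$. So each node can omit the constant coefficient of $y_\alpha$, and $42$ bits suffice.

The general proof is the same calculation, with a subspace polynomial $L_W$ in place of $y^2+y$. The following table compares it with the original proof.

| Step | [KKKLW24] | This paper |
|---|---|---|
| Linear relations | Dual code and its multipliers, an auxiliary polynomial, and $t$ parity-check polynomials | Lagrange interpolation |
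| Download | Traces against a basis of the image of $L_W$ | Coordinates of a scaled symbol |
| Evaluation | Expand $td$ values in that basis, compute $t$ traces, and apply a trace-dual basis | One formula |
| Lower bound | Characterize schemes by matrices of dual codewords, then count | Count functionals on the decoder |

### 1.2 Our Contributions

**(A) A short proof of the evaluation theorem.** Section 3 proves the main theorem of [KKKLW24] for all parameters, evaluation points and subspaces. The scheme is explicit and $\mathbb B$-linear. Its only ingredient beyond interpolation is the subspace polynomial, whose construction we include.

**(B) A short proof of the lower bound.** Section 4 proves the lower bound of [KKKLW24], including its integral form, from the definition of a linear scheme.

The bandwidths and bounds are those of [KKKLW24]. Our contribution is the proofs.

## 2 Preliminaries

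Write $[n]=\{1,\dots,n\}$. Let $\mathbb B$ be a field of size $q$, and let $\mathbb F$ be its extension of degree $t$. Elements of $\mathbb B$ are called *sub-symbols*. The map $x\mapsto x^q$ is $\mathbb B$-linear on $\mathbb F$, and $x^{q^t}=x$ for all $x\in\mathbb F$.

Fix disjoint subsets $\mathcal B=\{\beta_1,\dots,\beta_\ell\}$ and $\mathcal A=\{\alpha_1,\dots,\alpha_d\}$ of $\mathbb F$, of sizes $\ell,d\ge1$. Fix nonzero coefficients $\kappa_1,\dots,\kappa_\ell\in\mathbb F$ and an integer $k$ with $\ell\le k\le \ell+d$. A codeword of the Reed-Solomon code $\mathrm{RS}(\mathcal B\cup\mathcal A,k)$ lists the values on $\mathcal B\cup\mathcal A$ of a polynomial $f\in\mathbb F[x]$ of degree less than $k$. Node $j$ holds $f(\alpha_j)$, and our target is
$$S(f)=\sum_{i=1}^{\ell}\kappa_if(\beta_i).$$

### 2.1 Evaluation Framework

**Definition 1.** A *$\mathbb B$-linear evaluation scheme* consists of $\mathbb B$-linear maps $g_j:\mathbb F\to\mathbb B^{b_j}$ for $j\in[d]$, and a $\mathbb B$-linear decoder that outputs $S(f)$ on input $\big(g_j(f(\alpha_j))\big)_{j\in[d]}$ whenever $\deg f<k$. Its *bandwidth* is $b=\sum_j b_j$ sub-symbols.

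By Lagrange interpolation at the points of $\mathcal A$,
$$S(h)=\sum_{j=1}^d w_j\,h(\alpha_j)\quad\text{whenever }\deg h<d,\qquad\text{where}\quad w_j=\sum_{i=1}^{\ell}\kappa_i\prod_{m\ne j}\frac{\beta_i-\alpha_m}{\alpha_j-\alpha_m}. \tag{1}$$

We also use the following classical fact [Ore33].

**Lemma 1.** For every $s$-dimensional $\mathbb B$-subspace $W$ of $\mathbb F$, there is a polynomial
$$L_W(x)=\sum_{i=0}^s e_ix^{q^i}\in\mathbb F[x],\qquad e_s=1,$$
that vanishes on $W$.

*Proof.* For $W=\{0\}$, take $x$. If $W=U\oplus\mathbb Bv$, take $L_U(x)^q-L_U(v)^{q-1}L_U(x)$. This polynomial has the required form, so it defines a $\mathbb B$-linear map. It vanishes on $U$ and at $v$, hence on $W$. ∎

Comparing degrees shows that $L_W(x)=\prod_{v\in W}(x-v)$, the *subspace polynomial* of $W$.

### 2.2 Related Work

- **Repair of erasures.** Trace repair is due to Guruswami and Wootters [GW17], and Dau and Milenkovic [DM17] introduced subspace polynomials into it. Mardia, Bartan and Wootters [MBW19] treat multiple erasures. The recent accounts [KKLK26, AA26] also derive the basic schemes from parity-check polynomials and traces.

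- **Evaluation of linear functions.** Shutty and Wootters [SW22] study arbitrary linear functions of the encoded data. The closest work is [KKKLW24], whose proof is the simplest earlier proof of Theorem 2 that we know. We keep its idea of dividing by the polynomial that vanishes on $\mathcal B$, and its use of subspace polynomials. There, $L_W$ is applied to known quantities to build parity checks. Here, it is applied to the scaled data.

- **Frobenius relations among syndromes.** The rearrangement in equation (4) below is the one behind the key equation for decoding rank-metric codes [Gab85]. It generalizes the conjugacy relations among BCH syndromes. Our observation is that $S(f)$ is such a syndrome, and that the next $s$ syndromes vanish.

- **Lower bounds.** The double counting in Section 4 comes from [GW17], and its integral refinement from [DM17]. Zhang, Li and Hu [ZLH26] formulate the count for repair as a Plotkin bound, starting from parity-check matrices. We apply it directly to the decoder.

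### 2.3 Results Overview

Our first result is the main theorem of [KKKLW24], with a closed formula for the decoder.

**Theorem 2.**

(i) If $d\ge \ell q^{t-1}-\ell+k$, there is an explicit $\mathbb B$-linear evaluation scheme with bandwidth $d$.

(ii) Let $W$ be any $\mathbb B$-subspace of $\mathbb F$ of dimension $s<t$. If $d\ge \ell q^s-\ell+k$, then Scheme 1 below is a $\mathbb B$-linear evaluation scheme with bandwidth $d(t-s)$.

The two particular schemes printed in [KKKLW24] are also correct by the same calculation, as we verify in Appendix A. Our second result is their lower bound.

**Theorem 3.** Put
$$\Lambda=\frac{(q^t-1)(\ell+d-k-1)+d}{q^t}.$$
Every $\mathbb B$-linear evaluation scheme satisfies $\sum_{j}q^{-b_j}\le\Lambda$. Its bandwidth satisfies
$$b\ge n_0m+(d-n_0)(m+1),\qquad\text{where}\quad m=\Big\lfloor\log_q\frac d\Lambda\Big\rfloor,\quad n_0=\Big\lfloor\frac{\Lambda-dq^{-m-1}}{q^{-m}-q^{-m-1}}\Big\rfloor .$$

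This is the quantity $b_{\min}$ of [KKKLW24]. When $\log_q(d/\Lambda)$ is an integer, we have $n_0=d$ and the bound is $dm$.

## 3 Low-Bandwidth Evaluation Schemes

Set
$$P(x)=\prod_{i=1}^\ell(x-\beta_i),\qquad p_j=P(\alpha_j),\qquad y_j=\frac{w_jf(\alpha_j)}{p_j}.$$
Here $p_j\ne0$ because $\mathcal A$ and $\mathcal B$ are disjoint.

> **Scheme 1: Scale and truncate.** Bandwidth: $d(t-s)$ sub-symbols.
>
> *Pre-computation Phase.* Choose a $\mathbb B$-basis of $\mathbb F$ whose first $s$ elements span $W$.
>
> *Download Phase.* Node $j$ sends the last $t-s$ coordinates of $y_j$. Let $z_j\in\mathbb F$ have these last coordinates, and first $s$ coordinates zero.
>
> *Evaluation Phase.* Output
> $$\Big(\sum_{j=1}^d p_j^{\,q^s}L_W(z_j)\Big)^{q^{t-s}}. \tag{2}$$

*Proof of Theorem 2.* For $0\le r\le s$, the polynomial $fP^{q^r-1}$ has degree at most $k-1+\ell(q^s-1)<d$. It equals $f$ when $r=0$, and it vanishes on $\mathcal B$ when $r\ge1$. Hence (1) gives
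$$\sum_{j=1}^d p_j^{\,q^r}y_j=\begin{cases}S(f),& r=0,\\ 0,&1\le r\le s.\end{cases} \tag{3}$$
Since $y_j-z_j\in W$, we have $L_W(z_j)=L_W(y_j)$. Therefore
$$\sum_{j=1}^d p_j^{\,q^s}L_W(z_j)=\sum_{i=0}^s e_i\sum_{j=1}^d p_j^{\,q^s}y_j^{\,q^i}=\sum_{i=0}^s e_i\Big(\sum_{j=1}^d p_j^{\,q^{s-i}}y_j\Big)^{q^i}=S(f)^{q^s}, \tag{4}$$
because, by (3), only the term $i=s$ survives. So the output (2) is $S(f)^{q^t}=S(f)$.

All the maps are $\mathbb B$-linear, and each node sends $t-s$ sub-symbols. This proves (ii), and (i) is the case $s=t-1$. ∎

**Example 1.** Let $W$ be the kernel of the trace $\mathrm{Tr}(x)=\sum_{i=0}^{t-1}x^{q^i}$. Then $s=t-1$ and $L_W=\mathrm{Tr}$, and formula (2) becomes
$$S(f)=\sum_{j=1}^d p_j\,\mathrm{Tr}(y_j).$$
This is what one obtains by summing the usual trace equations against a trace-dual basis. For $\ell=1$, it is the Guruswami-Wootters scheme.

## 4 Lower Bound on Evaluation Bandwidth

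*Proof of Theorem 3.* Since the decoder is $\mathbb B$-linear, there are $\mathbb B$-linear maps $\varphi_j:\mathbb F\to\mathbb F$, of rank at most $b_j$, such that
$$S(f)=\sum_{j=1}^d\varphi_j\big(f(\alpha_j)\big)\qquad\text{whenever }\deg f<k. \tag{5}$$
For a nonzero $\mathbb B$-linear functional $\mu:\mathbb F\to\mathbb B$, let $J_\mu=\{j:\mu\circ\varphi_j\ne0\}$.

We claim that $|J_\mu|\ge k-\ell+1$. Otherwise, for every $c\in\mathbb F$, the polynomial
$$f(x)=c\prod_{j\in J_\mu}(x-\alpha_j)\prod_{i=2}^{\ell}(x-\beta_i)$$
has degree less than $k$, and (5) gives $\mu(S(f))=0$. But $S(f)=\kappa_1f(\beta_1)$ runs through $\mathbb F$ as $c$ does, which contradicts $\mu\ne0$.

There are $q^t$ functionals, counting zero, and at least $q^{t-b_j}$ of them vanish on the image of $\varphi_j$. Counting the pairs $(\mu,j)$ with $j\in J_\mu$ gives
$$(q^t-1)(k-\ell+1)\le\sum_{j=1}^d\big(q^t-q^{t-b_j}\big).$$
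This rearranges to $\sum_jq^{-b_j}\le\Lambda$. In particular, $\Lambda>0$.

Finally, put $\delta=q^{-m}-q^{-m-1}$. At every integer $x$, the convex function $q^{-x}$ lies on or above its secant line through $x=m$ and $x=m+1$. That is,
$$q^{-x}\ge q^{-m-1}+(m+1-x)\,\delta .$$
Summing over $x=b_1,\dots,b_d$ gives
$$\Lambda\ge dq^{-m-1}+\big(d(m+1)-b\big)\,\delta .$$
So the integer $d(m+1)-b$ is at most $n_0$, which is the stated bound. ∎

A linear scheme that repairs all of $f(\beta_1),\dots,f(\beta_\ell)$ also evaluates $S(f)$, so it obeys the same bound.

## 5 Conclusion and Open Problems

The evaluation theorem of [KKKLW24] follows from the power sums (3) and the identity (4), and the lower bound follows from a count on the decoder. We leave two questions.

(A) Interpolation gives $\sum_j p_j^{\,a}y_j=0$ for every $2\le a\le q^s$, but we use only the powers of $q$. Can the other relations narrow the gap between Theorems 2 and 3?

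(B) Can the choice of $P$ be adapted to the coefficients $\kappa_i$, so as to weaken the condition on $d$?

## Appendix A: The Original Trace Formulas

This appendix is not needed for Theorems 2 and 3. It checks that the trace and subspace schemes of [KKKLW24] also follow from (3).

Since $L_W$ has distinct roots, $e_0\ne0$. For $\omega\in\mathcal B\cup\mathcal A$, let $\lambda_\omega=\prod_{\omega'\ne\omega}(\omega-\omega')^{-1}$, with the product over $\omega'\in\mathcal B\cup\mathcal A$. Let $\chi_1,\dots,\chi_{t-s}$ be a $\mathbb B$-basis of $L_W(\mathbb F)$. The subspace scheme downloads
$$\tau_{j,a}=\mathrm{Tr}\Big(\frac{\chi_a\lambda_{\alpha_j}g(\alpha_j)f(\alpha_j)}{p_j}\Big)\quad(a\in[t-s]),\qquad\text{where}\quad g(x)=\sum_{i=1}^\ell\frac{\kappa_i}{e_0\lambda_{\beta_i}}\prod_{i'\ne i}\frac{x-\beta_{i'}}{\beta_i-\beta_{i'}} .$$
For each $u$ in a $\mathbb B$-basis of $\mathbb F$, it writes $L_W(up_j)=\sum_a\sigma_{j,a}\chi_a$ with $\sigma_{j,a}\in\mathbb B$, and takes $-\sum_{j,a}\sigma_{j,a}\tau_{j,a}$ as the value of $\mathrm{Tr}(uS(f))$. These $t$ traces determine $S(f)$ through the trace-dual basis [LN97, Ch. 2]. The trace scheme is the case $L_W=\mathrm{Tr}$ and $\chi_1=1$.

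Cancelling factors gives
$$e_0\,g(\alpha_j)=-p_j\sum_{i=1}^\ell\kappa_i\prod_{m\ne j}(\beta_i-\alpha_m),\qquad \lambda_{\alpha_j}^{-1}=p_j\prod_{m\ne j}(\alpha_j-\alpha_m).$$
Hence $e_0\lambda_{\alpha_j}g(\alpha_j)=-w_j$, and so $\tau_{j,a}=-\mathrm{Tr}(\chi_ay_j/e_0)$. By (3),
$$-\sum_{j,a}\sigma_{j,a}\tau_{j,a}=\mathrm{Tr}\Big(\frac1{e_0}\sum_{j=1}^dL_W(up_j)\,y_j\Big)=\mathrm{Tr}\Big(\sum_{i=0}^s\frac{e_i}{e_0}\,u^{q^i}\sum_{j=1}^dp_j^{\,q^i}y_j\Big)=\mathrm{Tr}\big(uS(f)\big),$$
as required.

The values $\tau_{j,1},\dots,\tau_{j,t-s}$ specify $y_j$ modulo an $s$-dimensional subspace that does not depend on $j$. So the original downloads are equivalent to those of Scheme 1 for that subspace.
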